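\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\ma}{\mu^{\rm alg}}
\newcommand{\mf}{\mu^{\rm for}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{\bf On finite determinacy and algebraicity\\ for matrices with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix of formal power series over an algebraically closed field, considered up to coordinate changes, with or without row and column operations. Finite determinacy of $A$ is confined to isolated singularities, and it implies that $A$ is equivalent to an algebraic matrix. We remove the restriction and turn the implication into an equivalence.

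In every characteristic we prove that each algebraic matrix, however singular, is determined among all formal matrices by a finite jet and the Hilbert--Samuel polynomials of finitely many singularity loci. In positive characteristic we prove that this property characterizes the matrices equivalent to algebraic ones, and that it holds if and only if two numbers of moduli agree along finitely many strata. Thus transcendental moduli, as in Whitney's example, are the only obstruction to algebraicity. No separability is assumed. Inseparable orbit maps are handled by a finiteness theorem for higher tangent images, which also describes the true tangent space to an orbit.
\end{abstract}

\section{Overview}

We fix an algebraically closed field $K$ of characteristic $p\ge0$ and write
$$R:=K[[x]]=K[[x_1,\dots,x_s]],\qquad M:=Mat(m,n,R).$$
The maximal ideal of $R$ is $\m$, and $K\langle x\rangle\subset R$ is the ring of series algebraic over $K[x]$. A matrix is {\it algebraic} if its entries lie in $K\langle x\rangle$. As in \cite{GP18}, $G$ is one of the groups $\mathcal R$, $\mathcal G_l$, $\mathcal G_r$, $\mathcal G_{lr}$. Its elements act on $M$ by
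$$A\mapsto U\cdot\phi(A)\cdot V,\qquad \phi\in Aut(R),\quad U\in GL(m,R),\quad V\in GL(n,R),$$
with $V=1$ for $\mathcal G_l$, $U=1$ for $\mathcal G_r$, and both for $\mathcal R$. For $n=1$ this covers right and contact equivalence of functions and maps, and hence singularities defined by arbitrary ideals.

The jet group $G^{(l)}$ acts on the affine space $J^l:=Mat(m,n,K[y]/\langle y\rangle^{l+1})$, where $y=(y_1,\dots,y_s)$. A {\it singularity class} is a reduced closed $G^{(l)}$-stable subvariety $Y$ of some $J^l$. For $B\in M$, the truncation of $B(x+y)$ is a point $j^lB\in J^l(R)$. The ideal
$$I_Y(B):=\langle F(j^lB)\mid F\text{ vanishes on }Y\rangle\subset R$$
defines the locus where $B$ has a singularity of class $Y$. Ideals of minors and the Tjurina ideal of a function are examples. The Hilbert--Samuel polynomial $H_Y(B)$, which gives $\dim_KR/(I_Y(B)+\m^\nu)$ for large $\nu$, is a $G$-invariant of $B$.

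We call $A$ {\it finitely es-determined} (finitely determined among equisingular matrices) if there are an integer $k$ and finitely many singularity classes $Y_1,\dots,Y_r$ such that, for all $B\in M$,
$$B-A\in\m^{k+1}M\ \text{ and }\ H_{Y_i}(B)=H_{Y_i}(A)\ \ (1\le i\le r)\quad\Longrightarrow\quad B\in GA.$$
Equivalence to $A$ is then decided by one finite jet and finitely many numerical invariants. The case $r=0$ is ordinary finite $G$-determinacy.

\medskip
Ordinary finite determinacy is now well understood. Greuel and Pham \cite{GP18}, extending work of Mather \cite{Mat68} and of Boubakri, Greuel and Markwig \cite{BGM12}, showed that it follows from finite codimension of the tangent image. They also discovered that the tangent image can be smaller than the tangent space to the orbit when $p>0$. The converse of their criterion was obtained for columns in \cite{GP19}, and by Svoray \cite{Sv26} for all four groups over infinite fields. Isolated singularities that are not complete intersections are treated in \cite{Hi65,CS97}. For non-isolated singularities, the results known to us restrict the perturbation to a fixed ideal or submodule, which keeps the singular locus in place \cite{Si83,Pe88,BGK}.

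The related question of algebraicity goes back to Samuel \cite{Sa56}. Artin \cite{Ar69} proved that isolated singularities are algebraic. Whitney \cite{Wh65} gave a non-isolated one that is not: along its singular line, two cross-ratios are algebraically independent functions.

\medskip
Our first result, Theorem \ref{algdet}, needs no hypothesis on the singularities.

\medskip
{\bf Theorem:} {\it In every characteristic, every algebraic matrix is finitely es-determined.}

\medskip
In section \ref{strata} we attach to any $A\in M$ finitely many primes $P\subset R$, its {\it strata}. The $l$-jets of the singularities of $A$ along $P$ have $\ma_l(P)$ algebraically independent moduli, and they vary in $\mf_l(P)\le\ma_l(P)$ directions. Our main result is Theorem \ref{main}.

\medskip
{\bf Theorem:} {\it Let $p>0$ and $A\in M$. The following are equivalent.
\begin{enumerate}
\item $A$ is $G$-equivalent to an algebraic matrix.
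\item $A$ is finitely es-determined.
\item $\mf_l(P)=\ma_l(P)$ for all strata $P$ of $A$ and all $l$.
\end{enumerate}}

The implication $2\Rightarrow1$ is false in characteristic $0$, see Example \ref{example}. We do not give explicit bounds for $k$ or for the order of the classes $Y_i$.

The main difficulty is inseparability. In section \ref{higher} we enlarge the tangent image by the leading terms of all curves in the orbit, and prove that this process stops after finitely many steps. It follows that the tangent space to any orbit is a finite module over a ring of $p^e$-th powers (Corollary \ref{tangentspace}). Section \ref{strata} tests membership in the enlarged module at the generic points of the strata. Section \ref{sufficient} shows that an equisingular perturbation passes this test up to higher order, which gives $3\Rightarrow2$. The remaining implications are proved in section \ref{algebraic}.

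\section{The higher tangent images of the orbit map}\label{higher}

The constructions of this section are matrix versions of integrable derivations and their leaps \cite{Ma82,NM12}. In that setting, Tirado Hern\'andez \cite{TH} showed that leaps occur only at powers of $p$. Miyamoto \cite{Mi} used obstruction modules to show that algebras essentially of finite type have finitely many leaps. We need finiteness for formal matrices, together with a statement uniform in the order of the jet, and we give full proofs.

Until Remark \ref{char0} let $p>0$. The letters $q,Q$ denote powers of $p$, possibly $1$, and $S^q:=\{a^q\mid a\in S\}$. Let $S\supset K[x]$ be a Noetherian domain with $p$-basis $x_1,\dots,x_s$. Examples are $R$, $K\langle x\rangle$, their localizations, and $L[[y]]$ with $L$ a perfect extension of $K$ and $x=\xi+y$, $\xi\in L^s$. The Hasse derivatives $\partial^{(\alpha)}$ extend uniquely from $K[x]$ to $S$. We write $M(S):=Mat(m,n,S)$ and fix $A\in M(S)$.

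A {\it curve} over $S$ is a triple $\gamma=(U,V,\phi)$, of the shape prescribed by $G$, with entries in $S[[u]]$ and congruent to $(1,1,x)$ modulo $u$. It acts on $M(S[[u]])$ by
$$\gamma B:=U\cdot\sum_\alpha \partial^{(\alpha)}B\,(\phi-x)^\alpha\cdot V .$$
Curves form a group. The coefficient $\dot\gamma$ of $u$ in $\gamma$ is its {\it tangent}. The tangents form a finite free $S$-module $\g(S)$, and $\gamma\mapsto\dot\gamma$ is a homomorphism. For $a\in S$ we may substitute $au^j$ for $u$ in the entries of $\gamma$, and then $\gamma(au^j)A=(\gamma A)(au^j)$. Leading terms of products are computed from
\begin{equation}\label{product}
\gamma\gamma'A-A=(\gamma A-A)+\gamma(\gamma'A-A).
\end{equation}

\begin{Definition}
Let $C_q$ be the group of curves with $\gamma A\equiv A\bmod u^q$, and let $o_q(\gamma)$ be the coefficient of $u^q$ in $\gamma A$. Put
$$D_q:=\{\dot\gamma\mid\gamma\in C_q\},\qquad T_q:=o_q(C_q),\qquad T_{1/p}:=0 .$$
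We call the $T_q$ the {\it higher tangent images} of $A$. We write $T_q(S)$, and so on, to specify the ring.
\end{Definition}

By \eqref{product}, $o_q$ is a homomorphism on $C_q$. The substitution $u\mapsto au$ shows that $D_q$ is an $S$-module, that $T_q$ is an $S^q$-module, and that both commute with localization. Clearly $D_{pq}\subset D_q$, and $u\mapsto u^p$ gives $T_q\subset T_{pq}$. The module $T_1$ is the extended tangent image of \cite{GP18}.

\begin{Lemma}\label{extend}
If $\gamma\in C_q$ and $o_q(\gamma)\in T_{q/p}$, then $\dot\gamma\in D_{pq}$.
\end{Lemma}

\begin{proof}
If $q>1$, multiply $\gamma$ by a suitable $\gamma'(u^p)$ with $\gamma'\in C_{q/p}$. So we may assume $o_q(\gamma)=0$. Suppose $\gamma A\equiv A\bmod u^N$ with $q<N<pq$. As $N$ is not a power of $p$, the polynomial $\lambda^N+(1-\lambda)^N$ is not constant, so it has a root $\lambda\in K$. The curve
\begin{equation}\label{trick}
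\gamma(\lambda u)\,\gamma((1-\lambda)u)
\end{equation}
has tangent $\dot\gamma$ and fixes $A$ modulo $u^{N+1}$. Now iterate.
\end{proof}

The next lemma is modelled on Dieudonn\'e's structure theory of formal groups. Let either $\mathfrak a=0$, or $S=L[[y]]$ and $\mathfrak a=\langle y\rangle^l$. Call a curve $\eta$ {\it negligible} if $\eta A\equiv A\bmod\mathfrak a$ and, in the second case, $\phi\equiv x\bmod\langle y\rangle$. Negligible curves preserve congruences modulo $\mathfrak a$. They form a group that is stable under $u\mapsto u^j$.

\begin{Lemma}\label{leading}
Let $N\ge1$, and let $0=T'_{1/p}\subset T'_1\subset T'_p\subset\cdots$ be subgroups of $M(S)$. Assume that every $\theta\in\g(S)$ has the form $\dot\eta+\dot\gamma$, where $\eta$ is negligible and
\begin{enumerate}
\item[(a)] either $\gamma A\equiv A\bmod u^{N+1}$,
\item[(b)] or $\gamma\in C_q$ and $o_q(\gamma)\in T'_q\smallsetminus(T'_{q/p}+\mathfrak aM(S))$ for some $q$.
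\end{enumerate}
Let $\sigma\equiv1\bmod u^i$ be a curve with $\sigma A\equiv A+u^Nh\bmod\langle u^{N+1},\mathfrak a\rangle$ and $h\notin\mathfrak aM(S)$. Then $h\in T'_q+\mathfrak aM(S)$ for some $q\le N/i$.
\end{Lemma}

\begin{proof}
Curves congruent to $1$ modulo $u^j$ are central modulo $u^{j+1}$. Matching the coefficients of $u^i,\dots,u^N$ in turn, we obtain
$$\sigma\equiv\eta\,\gamma\bmod u^{N+1},\qquad\gamma=\prod_{j=i}^N\gamma_j(u^j),$$
with $\eta$ negligible and each $\gamma_j$ of type (a), or of type (b) with exponent $q_j$. Thus $\gamma A\equiv A+u^Nh\bmod\langle u^{N+1},\mathfrak a\rangle$. Since $h\notin\mathfrak aM(S)$, type (b) occurs and $N':=\min jq_j\le N$. The coefficient of $u^{N'}$ in $\gamma A$ is
$$h'=\sum_{jq_j=N'}o_{q_j}(\gamma_j).$$
The $q_j$ in this sum are distinct. If $q$ is the largest, then $h'\in T'_q$, and $h'\notin\mathfrak aM(S)$ by (b). Hence $N'=N$ and $h\equiv h'\bmod\mathfrak a$.
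\end{proof}

\begin{Corollary}\label{iso}
The rule $\dot\gamma\mapsto o_q(\gamma)$ defines an isomorphism of groups $D_q/D_{pq}\cong T_q/T_{q/p}$.
\end{Corollary}

\begin{proof}
By Lemma \ref{extend}, Lemma \ref{leading} applies with $\mathfrak a=0$ and $T'_q=T_q$. Taking $i=2$ and $N=q$, we see that $\dot\gamma=0$ implies $o_q(\gamma)\in T_{q/p}$. So the rule defines a surjection $D_q\to T_q/T_{q/p}$. Its kernel is $D_{pq}$ by Lemma \ref{extend}.
\end{proof}

\begin{Theorem}\label{stable}
There is a $Q$ such that $D_q=D_Q$ and $T_q=T_Q$ for all $q\ge Q$.
\end{Theorem}

\begin{proof}
By Corollary \ref{iso} it suffices to treat the $D_q$. Put $D_\infty:=\bigcap D_q$ and suppose $D_q\neq D_\infty$ for all $q$. The supports of the modules $D_q/D_\infty$ become stationary. Let $P$ be a minimal prime of the stable support. Then $(D_q/D_\infty)_P$ has finite length for large $q$. Hence there is a $Q$ such that $D_q(S_P)$ and $T_q(S_P)$ are constant for $q\ge Q$. Since $M(S)$ is a Noetherian $S^Q$-module, there is an $a\in S\smallsetminus P$ with
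$$a^Q\bigl(M(S)\cap T_Q(S_P)\bigr)\subset T_Q(S).$$
We show that $a^4D_{pQ}\subset D_\infty$, which contradicts the choice of $P$.

For real $c\ge1$, let $E_c$ be the ring of series $\sum b_ku^k$ with $b_k\in a^{-\lfloor ck\rfloor}S$. Say that a curve over $S[1/a]$ has {\it slope} $\le c$ if the entries of $U-1$, $V-1$ and $\phi-x$ lie in $aE_c$. Because $\partial^{(\alpha)}(a^{-j}S)\subset a^{-j-|\alpha|}S$, substitution of such a $\phi$ preserves $E_c$ and $aE_c$. So the curves of slope $\le c$ are closed under products and under the operation \eqref{trick}, and they send $A$ into $M(E_c)$.

Let $\gamma\in C_q$ have slope $\le c$, where $q\ge pQ$. Then $h:=o_q(\gamma)$ lies in $T_Q(S_P)$ and in $a^{-\lfloor cq\rfloor}M(S)$. Put $b:=\lceil cq/Q\rceil+1$. By the choice of $a$ there is a $\gamma'\in C_Q(S)$ with $o_Q(\gamma')=-a^{bQ}h$. The curve $\gamma'(a^{-b}u^{q/Q})$ has tangent $0$ and slope $\le(b+1)Q/q\le c+3Q/q$. Its product with $\gamma$ fixes $A$ modulo $u^{q+1}$. Applying \eqref{trick} repeatedly, we get a curve in $C_{pq}$ with tangent $\dot\gamma$ and slope $\le c+3Q/q$.

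Any $\theta\in D_{pQ}(S)$ is the tangent of a curve in $C_{pQ}$ of slope $\le1$. By induction, for every $q$ it is the tangent of some $\gamma\in C_q$ of slope $\le1+3(p^{-1}+p^{-2}+\cdots)\le4$. Then $\gamma(a^4u)$ is a curve over $S$, so $a^4\theta\in D_q(S)$.
\end{proof}

We write $T=T(S):=T_Q$ for the stable value.

Now let $\Lambda=L[[y]]$ with $L$ algebraically closed, let $\n=\langle y\rangle$, and let $S\to\Lambda$ be a flat homomorphism of $K[x]$-algebras. Both rings have the $p$-basis $x$, so $\Lambda=S\otimes_{S^q}\Lambda^q$. Put $T'_q:=\Lambda^qT_q(S)\subset M(\Lambda)$. Then $T'_{q/p}=\Lambda^qT_{q/p}(S)\subset T'_q$, and $T'_q=\Lambda^QT$ for $q\ge Q$.

For each $q\le Q$ choose $\gamma_1,\dots,\gamma_r\in C_q(S)$ such that the $\dot\gamma_i$ generate $D_q$ and the $h_i:=o_q(\gamma_i)$ generate $T_q$. For $a\in\Lambda^{\oplus r}$, the curve $\gamma_a:=\prod\gamma_i(a_iu)$ lies in $C_q(\Lambda)$, and
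$$\dot\gamma_a=\sum a_i\dot\gamma_i,\qquad o_q(\gamma_a)=\sum a_i^qh_i.$$
If all $a_i\in\n^2$, then $g_a:=\prod\gamma_i(a_i)$ is an element of the group $G$ over $\Lambda$.

\begin{Lemma}\label{realize}
There is a constant $c$ such that the following holds for all large $l$ and all $q\le Q$. Each $t\in T'_q\cap\n^lM(\Lambda)$ equals $\sum a_i^qh_i$ with $\ord a_i\ge l/q-c$, and then
$$\gamma_aA\equiv A+u^qt,\qquad g_aA\equiv A+t\pmod{\n^{l+1}}.$$
\end{Lemma}

\begin{proof}
Let $\n_q$ be the maximal ideal of $\Lambda^q$. We have $\n^{q(b+s)}\subset\n_q^b\Lambda$ for all $b$, so the first assertion is the Artin--Rees lemma over $\Lambda^q$. Let $b=\min\ord a_i$. Then $\gamma_i(a_iu)A-A\equiv u^qa_i^qh_i\bmod\n^{(q+1)b}$. A curve congruent to $1$ modulo $\n^b$ changes a matrix of order $\ge qb$ by one of order $\ge(q+1)b-1$. For large $l$ this number exceeds $l$, and \eqref{product} gives both congruences.
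\end{proof}

The point of the following proposition is that $l$ does not depend on $N$.

\begin{Proposition}\label{uniform}
For all large $l$ the following holds. If $N\ge1$ and $\sigma$ is a curve over $\Lambda$ with $\sigma A\equiv A+u^Nh\bmod\langle u^{N+1},\n^l\rangle$, then $h\in\Lambda^QT+\n^lM(\Lambda)$.
\end{Proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{leading} over $\Lambda$, with $\mathfrak a=\n^l$. Let $q\le Q$ and $\theta=\sum a_i\dot\gamma_i\in\Lambda D_q$. Suppose $\gamma_a$ is not of type (b). Then $\sum a_i^qh_i\equiv t\bmod T'_{q/p}$ for some $t\in T'_q\cap\n^lM(\Lambda)$. By Lemma \ref{realize}, $t=\sum b_i^qh_i$ with $\gamma_b$ negligible. Thus $a-b$ lies in the kernel of
$$\Lambda^{\oplus r}\to M(\Lambda)/T'_{q/p},\qquad e\mapsto\sum e_i^qh_i .$$
As $S^q\to\Lambda^q$ is flat, this kernel is generated by the corresponding kernel over $S$. Lemma \ref{extend} now gives $\theta-\dot\gamma_b\in\Lambda D_{pq}$.

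Start with any element of $\g(\Lambda)=\Lambda D_1$ and repeat this step. Up to tangents of negligible curves, we reach either a curve of type (b) or an element of $\Lambda D_{pQ}$. By Theorem \ref{stable} the latter is the tangent of a curve of type (a).
\end{proof}

\begin{Remark}\label{char0}
For $p=0$ we use only the rings $R$, $K\langle x\rangle$ and $L[[y]]$, with $\partial^{(\alpha)}=\partial^\alpha/\alpha!$, and we put $Q=1$ and $T=T_1$. The operation \eqref{trick} is available for every $N\ge2$. So each element of the kernel of $\g(S)\to T_1$ is the tangent of curves fixing $A$ to any order. With this kernel in place of $D_p$, the proofs of Lemmas \ref{leading} and \ref{realize} and of Proposition \ref{uniform} apply with the single value $q=1$. From now on $p$ is arbitrary.
\end{Remark}

In \cite{GP18}, the tangent space $T_A(GA)$ is defined as the inverse limit of the tangent spaces to the orbits of the jets of $A$.

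\begin{Corollary}\label{tangentspace}
For every $A\in M$, the space $T_A(GA)$ is an $R^Q$-submodule of finite codimension in $T$. In particular, it is finitely generated over $R^Q$.
\end{Corollary}

\begin{proof}
The map from $G^{(l)}$ to an orbit is flat. So every smooth arc in the orbit through the jet of $A$ lifts, after ramification, to an arc through $1$. Proposition \ref{uniform} with $S=\Lambda=R$ gives $T_A(GA)\subset\bigcap_l(T+\m^lM)=T$. Conversely, for $a\in\m$ and $\gamma\in C_Q$, the curve $\gamma(au)$ defines an arc in each $G^{(l)}$. Hence $a^QT\subset T_A(GA)$. Finally, $R^Q=K+\{a^Q\mid a\in\m\}$.
\end{proof}

\section{Strata and their moduli}\label{strata}

Let $A\in M$. For $g=(U,V,\phi)\in G$, the expansions of $U(x+y)$, $V(x+y)$ and $\phi(x+y)-\phi(x)$ define an element $g'\in G^{(l)}(R)$ with
\begin{equation}\label{chain}
j^l(gA)=g'\cdot\phi(j^lA).
\end{equation}
Hence $I_Y(gA)=\phi(I_Y(A))$ and $H_Y(gA)=H_Y(A)$ for every singularity class $Y$.

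Let $P\subset R$ be a prime and $d=\dim R/P$. Let $L$ be an algebraic closure of the fraction field of $R/P$, and put $\Lambda=L[[y]]$. Consider the Taylor homomorphism
$$\tau:R\to\Lambda,\qquad a\mapsto\sum_\alpha(\partial^{(\alpha)}a\bmod P)\,y^\alpha .$$
The matrix $A_P:=\tau(A)$ is the singularity of $A$ at $P$. By the Jacobian criterion for power series rings over a perfect field \cite[\S30]{Ma86}, $PR_P$ has $s-d$ generators whose differentials are independent modulo $P$. They map to part of a regular system of parameters of $\Lambda$. Therefore $R_P\to\Lambda$ is faithfully flat, and $\Lambda/P\Lambda$ is regular of dimension $d$.

\begin{Definition}
Let $w\in J^l(L)$ be the $l$-jet of $A_P$, and let $O\subset J^l_L$ be the closure of its orbit. Let $Y_l(P)\subset J^l$ be the smallest singularity class, defined over $K$, that contains $w$. The {\it algebraic} and the {\it formal number of moduli} are
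$$\ma_l(P):=\dim Y_l(P)-\dim O,\qquad \mf_l(P):=d-\dim\Lambda/(P\Lambda+I_O(A_P)).$$
\end{Definition}

The second number is the codimension in $V(P)$ of the locus where the class of the $l$-jet stays constant.

The variety $Y=Y_l(P)$ is irreducible, since $G^{(l)}$ is connected. It is smooth at $w$, since its singular locus is a smaller singularity class. Near $w$, the smooth subvariety $O$ is therefore cut out of $Y_L$ by $\ma_l(P)$ equations. As $I_Y(A)\subset P$, Krull's height theorem gives
\begin{equation}\label{ineq}
\mf_l(P)\le\ma_l(P).
\end{equation}

\begin{Definition}
The {\it strata} of $A$ are the associated primes of the finite $R^Q$-module $M/T$, regarded as points of $\Spec R=\Spec R^Q$.
\end{Definition}

Conjugating curves by $g\in G$ shows that $gT$ is the module $T$ of $gA$. So $\phi$ carries the strata of $A$ to those of $gA$, and by \eqref{chain} it preserves both numbers of moduli.

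The image of $\Lambda^Q\tau(T)$ in $J^l(L)$ is spanned by vectors with coordinates in $R/P$. It is thus the common kernel of finitely many linear forms $\ell$ with coefficients in $R/P$. Each of them gives a differential operator
$$\Phi:M\to R/P,\qquad\Phi(h):=\ell(j^lh).$$
We call these the {\it test operators} of order $l$ at $P$.

\begin{Proposition}\label{test}
For every large $l$ there is a constant $c$ with the following property. If $h\in M$ and $\Phi(h)\in\m^{k+c}(R/P)$ for all test operators $\Phi$ of order $l$ at all strata $P$, then $h\in T+\m^kM$.
\end{Proposition}

\begin{proof}
Let $N=M/T$ and let $P$ be a stratum. By faithful flatness, $N_P$ embeds in $M(\Lambda)/\Lambda^Q\tau(T)$. By Krull's intersection theorem, the kernels of the maps
$$N_P\to M(\Lambda)/\bigl(\Lambda^Q\tau(T)+\n^{l+1}M(\Lambda)\bigr)$$
have intersection zero. For large $l$ they therefore meet the finite length module $H^0_P(N_P)$ trivially.

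Let $E(P)$ be the quotient of $J^l(R/P)$ by the common kernel of the forms $\ell$. We let $R^Q$ act on it through $\tau$; it is then a finite $R^Q$-module. The map
$$j^l:N\to\bigoplus_PE(P)$$
is $R^Q$-linear. By the first paragraph its kernel has no associated prime, so it is injective.

The ring $R/P$ also acts on $E(P)$, coefficientwise, and the forms $\ell$ embed $E(P)$ in a free $R/P$-module. By Artin--Rees, the hypothesis places the class of $j^lh$ in $\m^{k+c-c_1}E(P)$ for this action, with $c_1$ constant. Since $\tau(x_i)=x_i+y_i$, we have
$$\m^{Q(\nu+s)+l}J^l(R/P)\subset\tau(\m_Q)^\nu J^l(R/P)\quad\text{for all }\nu,$$
where $\m_Q$ is the maximal ideal of $R^Q$. Artin--Rees for the injection $j^l$ now gives $h\in T+\m^{k+c-c_2}M$, with $c_2$ constant. Take $c=c_2$.
\end{proof}

\section{A sufficient condition in terms of moduli}\label{sufficient}

We estimate the test operators at points with coordinates in a valued field. Let $\Omega\supset K$ be algebraically closed and complete for a non-trivial non-archimedean absolute value that is trivial on $K$. The elements of $R$ converge at each $z\in\Omega^s$ with $|z|:=\max|z_i|<1$. Fix such a $z$, and let $P$ be the prime of all series vanishing at $z$. We extend $R/P\to\Omega$ to $L$, so that $w=j^lA(z)$. Near $z$, the zero set $Z$ of $P$ is an analytic manifold of dimension $d$. Neighbourhoods refer to the absolute value.

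The following is a form of Rouch\'e's theorem.

\begin{Lemma}\label{rouche}
Let $(F,\delta)$ be a bounded complex of finite free modules over the Tate algebra of a closed polydisc over $\Omega$. Assume that its homology is finite dimensional, with non-zero Euler characteristic. Then $(F,\delta')$ is not exact for any differential $\delta'$ close enough to $\delta$.
\end{Lemma}

\begin{proof}
Submodules of the $F_i$ are closed, and closed subspaces of Banach spaces of countable type have closed complements \cite{BGR}. So $F_i=B_i\oplus H_i\oplus C_i$, where $H_i$ represents the homology and $\delta:C_i\to B_{i-1}$ is an isomorphism. For $\delta'$ close to $\delta$, the component $C_i\to B_{i-1}$ of $\delta'$ is still an isomorphism. The spaces $C_i\oplus\delta'C_{i+1}$ then form an exact subcomplex complementary to the $H_i$. Hence the Euler characteristic is unchanged.
\end{proof}

We first show that no part of a singularity locus can disappear while its Hilbert--Samuel polynomial is kept.

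\begin{Lemma}\label{persist}
Let $I\subset P$ be an ideal and $W$ a neighbourhood of $z$. For large $k$, every ideal $I'$ with $I'+\m^k=I+\m^k$ and with the same Hilbert--Samuel polynomial as $I$ has a zero in $W$.
\end{Lemma}

\begin{proof}
Let $\ini(I)$ be the ideal of initial forms. Lift a finite graded free resolution of $K[x]/\ini(I)$ to a filtered free resolution $(F,\delta)$ of $R/I$. Let $c$ bound the degrees of the basis vectors, and let $k>c$. Then $\ini(I)\subset\ini(I')$, and the equality of the polynomials forces $\ini(I)=\ini(I')$.

We construct a resolution $(F,\delta')$ of $R/I'$ such that $\delta'-\delta$ raises orders by at least $k-c$. To get $\delta'_1$, replace the generators of $I$ by elements of $I'$ congruent to them modulo $\m^k$. Every element of $I'$ then has a preimage of the same order. Suppose $\delta'_i$ is constructed, and that every element of its image has a preimage of the same order. For a basis vector $e$ of $F_{i+1}$, the element $\delta'_i\delta_{i+1}e=(\delta'_i-\delta_i)\delta_{i+1}e$ has order $\ge\ord e+k-c$. Subtract a preimage of that order from $\delta_{i+1}e$ to define $\delta'_{i+1}e$. The associated graded complex is unchanged. By successive approximation, every element of $\ker\delta'_i$ has a preimage of the same order. This completes the construction, and $\delta'\equiv\delta\bmod\m^{k-2c}$.

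Expand at $z$, and choose linear forms $t_1,\dots,t_e$ in $y$ that are a system of parameters of $\Omega[[y]]/I\Omega[[y]]$. In the affine subspace $z+\{t=0\}$, take a closed polydisc around $z$, inside $W$ and of radius $<1$, in which $z$ is the only zero of $I$. Let $\mathcal O$ be its Tate algebra. The homology of $(F,\delta)\otimes_R\mathcal O$ is supported at $z$. As $R\to\Omega[[y]]$ is flat, it is the Koszul homology of $t$ on $\Omega[[y]]/I\Omega[[y]]$. By Serre's theorem \cite[IV.A]{Se}, its Euler characteristic is the multiplicity of $t$, which is positive.

By Lemma \ref{rouche}, $(F,\delta')\otimes_R\mathcal O$ is not exact when $k$ is large. Its homology is killed by $I'$. Hence $I'\mathcal O\ne\mathcal O$, and $I'$ has a zero in the polydisc.
\end{proof}

The hypothesis on the moduli enters only through the next lemma.

\begin{Lemma}\label{open}
Assume $\mf_l(P)=\ma_l(P)$ and put $Y=Y_l(P)$. Then the map
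$$\psi:G^{(l)}(\Omega)\times Z\to Y(\Omega),\qquad(g,z'')\mapsto g\cdot j^lA(z''),$$
sends every neighbourhood of $(1,z)$ onto a neighbourhood of $w$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the common value. The analytic set $\{z''\in Z\mid j^lA(z'')\in O\}$ has dimension $d-\mu$ at $z$, as one sees by completing its local ring. Choose a germ of a submanifold $Z_1\subset Z$ of dimension $\mu$ that meets it only in $z$. Choose also a germ of a submanifold $G_1\subset G^{(l)}(\Omega)$ of dimension $\dim O$ that meets the stabilizer of $w$ only in $1$.

Then $\psi:G_1\times Z_1\to Y$ is a map between germs of manifolds of the same dimension, and $(1,z)$ is the only point over $w$. In local coordinates, apply Lemma \ref{rouche} to the Koszul complex of $\psi-w$ on a small polydisc. It shows that $\psi-w'$ has a zero there for all $w'$ near $w$.
\end{proof}

Let $v$ be the affine coordinates on $G^{(l)}$ centred at $1$, let $g_v$ be the corresponding element, and let $t=(t_1,\dots,t_s)$ be further variables. Put
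$$C:=(R/P)[[v,t]],\qquad \Delta:=g_v\cdot j^lA(x)-j^lA(x+t)\in J^l(C).$$
Elements of $C$ can be evaluated at points $(z'',v,t)$ near $(z,0,0)$ with $z''\in Z$. Their values have absolute value at most $1$.

\begin{Lemma}\label{small}
Let $l$ be so large that Proposition \ref{uniform} holds for $\tau:R\to\Lambda$ and $\n^{l+1}$. Let $\ell$ be the linear form of a test operator of order $l$ at $P$. For every $\varepsilon>0$ we have $|\ell(\Delta)|\le\varepsilon|\Delta|$ near $(z,0,0)$.
\end{Lemma}

\begin{proof}
Let $\mathfrak d\subset\langle v,t\rangle$ be the ideal generated by the coordinates of $\Delta$, and put $\lambda=\ell(\Delta)\in\mathfrak d$. We claim that $\lambda^\nu\in\langle v,t\rangle\mathfrak d^\nu$ in $L[[v,t]]$ for some $\nu$.

Otherwise $\lambda$ is not nilpotent in $\bigoplus_\nu\mathfrak d^\nu/\langle v,t\rangle\mathfrak d^\nu$. So $\lambda$ generates $\mathfrak d$ at some closed point of the special fibre of the blow-up of $\mathfrak d$. Choose an arc through this point that is not contained in the exceptional divisor. It gives a local $L$-homomorphism $L[[v,t]]\to L[[u]]$ under which
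$$\Delta\equiv u^Nh\bmod u^{N+1},\qquad N\ge1,\qquad\ell(h)\neq0 .$$
Lift $g_{v(u)}$ to a curve $\gamma_1$ over $\Lambda$ preserving $\n$, and let $\gamma_2$ be the translation by $t(u)$. Then $\Delta\equiv\gamma_1A_P-\gamma_2A_P\bmod\n^{l+1}$, and so
$$\gamma_1^{-1}\gamma_2A_P\equiv A_P-u^Nh\mod\langle u^{N+1},\n^{l+1}\rangle.$$
Proposition \ref{uniform} gives $\ell(h)=0$, a contradiction. This proves the claim.

The ring $L[[v,t]]$ is faithfully flat over $C_{\langle v,t\rangle}$. Hence $e\lambda^\nu\in\langle v,t\rangle\mathfrak d^\nu$ holds in $C$ for some $e\notin\langle v,t\rangle$. Thus
$$|e|\,|\lambda|^\nu\le\max(|v|,|t|)\,|\Delta|^\nu.$$
Since $R/P$ embeds in $\Omega$, we have $e(z,0,0)\neq0$. The lemma follows.
\end{proof}

\begin{Theorem}\label{determinacy}
Let $p$ be arbitrary and $A\in M$. If $\mf_l(P)=\ma_l(P)$ for all strata $P$ and all $l$, then $A$ is finitely es-determined. As singularity classes one can take the $Y_l(P)$ for the strata $P\ne\m$ and any one sufficiently large $l$.
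\end{Theorem}

\begin{proof}
Fix $l$ so that Proposition \ref{test} and Lemma \ref{small} apply to all strata. Let $\mathcal B_k$ be the set of all $B\in A+\m^kM$ with $H_Y(B)=H_Y(A)$ for the classes $Y$ named in the theorem. For $B\in\mathcal B_k$ we write $h=B-A$.

\medskip
{\it Step 1. Let $P\ne\m$ be a stratum, $z$ a point as above belonging to $P$, and $\Phi=\ell\circ j^l$ a test operator at $P$. Then $|\Phi(h)(z)|=o(|z|^k)$ as $k\to\infty$, uniformly for $B\in\mathcal B_k$.}

Put $Y=Y_l(P)$. We have $I_Y(A)\subset P$, and $I_Y(B)$ agrees with $I_Y(A)$ modulo $\m^{k-l}$. By Lemma \ref{persist}, $I_Y(B)$ has a zero $z'$ with $z'\to z$. Here and below, limits are uniform in $B$. The point $j^lB(z')$ lies in $Y(\Omega)$ and tends to $w$. By Lemma \ref{open},
$$j^lB(z')=g_v\cdot j^lA(z''),\qquad z''\in Z,\quad z''\to z,\quad v\to0 .$$
At the point $(z'',v,z'-z'')$ the value of $\Delta$ is $j^lh(z')$, which is $O(|z|^k)$. By Lemma \ref{small}, the value of $\ell(\Delta)$ there is $o(|z|^k)$. Now move $z'$, and the point $z''$ at which the coefficients of $\ell$ are evaluated, to $z$. This changes the value by $o(|z|^k)$ and turns it into $\Phi(h)(z)$.

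\medskip
{\it Step 2. For large $k$ and all $B\in\mathcal B_k$ we have $h\in T+\m^{k+1}M$.}

Let $P\neq\m$ be a stratum. We use two theorems of Rees for the complete local domain $R/P$ \cite[Chapters 9 and 10]{HS}. Together they give finitely many discrete valuations $\nu_j$, centred at $\m$, and a constant $c'$, such that for all $i$
$$\nu_j(a)\ge i\,\nu_j(\m)\ \text{ for all }j\quad\Longrightarrow\quad a\in\m^{i-c'}(R/P).$$
Each $\nu_j$ yields a field $\Omega$ and a point $z$, the image of $x$, with $|a(z)|=|z|^{\nu_j(a)/\nu_j(\m)}$. Apply Step 1 to these finitely many points. For any given $c$, we obtain $\Phi(h)\in\m^{k+1+c}(R/P)$ once $k$ is large. If $\m$ is a stratum, its test operators vanish on $h$ as soon as $k>l$. Now apply Proposition \ref{test}.

\medskip
{\it Step 3. For large $k$ we have $\mathcal B_k\subset GA$.}

Let $B_k\in\mathcal B_k$. By Step 2, $B_k\equiv A+t\bmod\m^{k+1}$ for some $t\in T\cap\m^kM$. Lemma \ref{realize}, with $S=\Lambda=R$, gives $g_k\in G$ with $g_kA\equiv B_k\bmod\m^{k+1}$, and $g_k$ agrees with $1$ to order at least $k/Q-c$. The polynomials $H_Y$ are $G$-invariant, so $B_{k+1}:=g_k^{-1}B_k$ lies in $\mathcal B_{k+1}$. Iterating, we get $B_k=g_kg_{k+1}\cdots g_iB_{i+1}$ for all $i\ge k$. The products converge $\m$-adically to some $g\in G$, and $B_i\to A$. Hence $B_k=gA$.
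\end{proof}

If the tangent image has finite codimension, there is no stratum other than $\m$ and no class is needed. So, apart from the explicit bound, Theorem \ref{determinacy} contains the criterion of \cite{GP18} over algebraically closed fields.

\section{Finite determinacy for algebraic matrices}\label{algebraic}

\begin{Proposition}\label{algmoduli}
If $A$ is algebraic, then $\mf_l(P)=\ma_l(P)$ for all strata $P$ and all $l$.
\end{Proposition}

\begin{proof}
Put $S=K\langle x\rangle$, and choose $Q$ for both $S$ and $R$. Proposition \ref{uniform} for $S\to R$ gives $T(R)\subset R^QT(S)+\m^iM$ for all large $i$. Hence $T(R)=R^QT(S)$, and
$$M/T(R)=\bigl(M(S)/T(S)\bigr)\otimes_{S^Q}R^Q .$$
By flatness, a stratum $P$ is an associated prime of $\mathfrak pR$ for some prime $\mathfrak p\subset S$ \cite[Theorem 23.2]{Ma86}. As $S$ is excellent, $\mathfrak pR$ is radical. So $P$ is minimal over it and has the same height as $\mathfrak p$.

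Choose an \'etale neighbourhood $X$ of $0\in\mathbb A^s$ on which $A$ and $\mathfrak p$ are defined. Let $Z_0\subset X$ be the irreducible subvariety given by $\mathfrak p$; it has dimension $d$. The map $R\to L$ defines a geometric generic point $\xi$ of $Z_0$, and $\Lambda$ is the completed local ring of $X_L$ at $\xi$. The ideal of $Z_0$ generates $P\Lambda$, because it lies in $P\Lambda$ and both quotients are regular of dimension $d$.

Now $\psi:G^{(l)}\times Z_0\to Y=Y_l(P)$ is a dominant equivariant morphism of varieties. The points of $Y$ whose fibre has dimension greater than $\dim G^{(l)}+d-\dim Y$ lie in a smaller singularity class, so $w$ is not among them. The fibre over $w$ maps onto the set of points of $Z_{0,L}$ whose $l$-jet lies in the orbit of $w$, and the fibres of this map are cosets of the stabilizer. That set therefore has dimension at most $d-\dim Y+\dim O$. Since the orbit is open in $O$, this says $\mf_l(P)\ge\ma_l(P)$. The opposite inequality is \eqref{ineq}.
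\end{proof}

Combining this with Theorem \ref{determinacy}, we obtain the first theorem of the overview.

\begin{Theorem}\label{algdet}
In every characteristic, every algebraic matrix is finitely es-determined. \qed
\end{Theorem}

For the converse we use Artin's approximation theorem \cite{Ar69}: a solution in $R$ of a system of polynomial equations over $K[x]$ can be approximated to any order by solutions in $K\langle x\rangle$. Two known devices make it applicable. For $p>0$, differential equations become polynomial equations \cite{DL84}. And a Hilbert--Samuel function is preserved if the relations of a standard basis are approximated too, as in \cite{AP20}.

\begin{Proposition}\label{approx}
Let $p>0$ and $A\in M$. For every $k$ and all singularity classes $Y_1,\dots,Y_r$, there is an algebraic $B\in A+\m^kM$ with $H_{Y_i}(B)=H_{Y_i}(A)$ for all $i$.
\end{Proposition}

\begin{proof}
Choose $q$ larger than the orders of the classes. Write each entry of $A$ as $\sum x^\alpha a_\alpha^q$, with $0\le\alpha_i<q$ and $a_\alpha\in R$. The operators $\partial^{(\beta)}$ with $|\beta|<q$ are $R^q$-linear. Hence, for each $Y=Y_i$, the generators $f_j=F_j(j^lA)$ of $I_Y(A)$ are polynomials in $x$ and the $a_\alpha$.

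Choose a standard basis $(b_\mu)$ of $I_Y(A)$. We have identities
$$b_\mu=\sum_jc_{\mu j}f_j,\qquad f_j=\sum_\mu e_{j\mu}b_\mu,\qquad\sum_\mu r_{\nu\mu}b_\mu=0,$$
where the $r_\nu$ lift a homogeneous generating system of the relations among the initial forms of the $b_\mu$. Taken for all the classes together, these are polynomial equations in the $a,b,c,e,r$.

Approximate their solution to high order by an algebraic one. The new $a_\alpha$ define an algebraic $B\in A+\m^kM$. The new $b_\mu$ generate $I_Y(B)$ and have the old initial forms, and all relations among these forms lift. So they are a standard basis, and $\ini I_Y(B)=\ini I_Y(A)$.
\end{proof}

\begin{Theorem}\label{main}
Let $p>0$ and $A\in M$. The following are equivalent.
\begin{enumerate}
\item $A$ is $G$-equivalent to an algebraic matrix.
\item $A$ is finitely es-determined.
\item $\mf_l(P)=\ma_l(P)$ for all strata $P$ of $A$ and all $l$.
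\end{enumerate}
\end{Theorem}

\begin{proof}
$(1\Rightarrow3)$ Condition 3 is $G$-invariant, so Proposition \ref{algmoduli} applies.

$(3\Rightarrow2)$ This is Theorem \ref{determinacy}.

$(2\Rightarrow1)$ Apply Proposition \ref{approx} to the classes that determine $A$, with $k$ large. The resulting algebraic matrix is $G$-equivalent to $A$.
\end{proof}

The simplest case is that of nearby singularities without moduli. Here the singular locus may have any dimension and any number of strata.

\begin{Corollary}\label{nomoduli}
Assume that, for each stratum $P$, the matrix $A_P$ is $G$-equivalent over $L$ to a matrix with coefficients in $K$. Then $A$ is finitely es-determined, with the closures of the orbits of suitable jets of these matrices as singularity classes. If $p>0$, then $A$ is $G$-equivalent to an algebraic matrix.
\end{Corollary}

\begin{proof}
The orbit closure $O$ is defined over $K$, so it equals $Y_l(P)_L$ and $\ma_l(P)=0$. By \eqref{ineq}, also $\mf_l(P)=0$. Apply Theorems \ref{determinacy} and \ref{main}.
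\end{proof}

For instance, let $G=\mathcal G_l$, and let $A$ be a column of generators of an ideal with an isolated singularity, not necessarily a complete intersection. For $P\ne\m$, the column $A_P$ is equivalent to $(1,0,\dots,0)^T$ or to some $(y_1,\dots,y_c,0,\dots,0)^T$. So for $p>0$, Artin's algebraicity theorem for isolated singularities is a special case of Corollary \ref{nomoduli}.

\begin{Example}\label{example}
Let $s=1$, $G=\mathcal R$ and $A=(x,f)^T$, where $f\in\m$ is transcendental over $K[x]$. The entries of $A$ are algebraically independent, so $A$ is not equivalent to an algebraic matrix.
\begin{enumerate}
\item The leading term of any $\gamma A-A$ is a multiple of $(1,f')^T$. Hence $T=R\cdot(1,f')^T$, and the only stratum is $P=0$. We find $\mf_0(P)=1$ and $\ma_0(P)=2$. This is Whitney's obstruction in its simplest form. If $p>0$, Theorem \ref{main} shows that $A$ is not finitely es-determined.

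\item Let $p=0$ and $f=e^x-1$. The jets $(a_0+a_1y,\,b_0+b_1y)^T$ with $b_1=(b_0+1)a_1$ form a singularity class $Y$, and $I_Y(A)=0$. Let $B=(a,b)^T\equiv A\bmod\m^2$ and $H_Y(B)=H_Y(A)$. Then $b'=(b+1)a'$, so $b=e^a-1$ and $B\in GA$. Thus $A$ is finitely es-determined, and the assumption $p>0$ cannot be dropped from Theorem \ref{main}.
\end{enumerate}
\end{Example}

\end{document}
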